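\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\def \crit {2^\star(s)}

\title[The second best constant]{A comparison theorem for the second best constant in Sobolev and Hardy-Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $(M,g)$ be a complete Riemannian manifold of dimension $n\geq 3$ with sectional curvature at most $\kappa>0$ and injectivity radius at least $\pi/\sqrt\kappa$. Every compact manifold is of this kind for some $\kappa$. We prove that
$$\left(\int_M \frac{|u|^{\frac{2(n-s)}{n-2}}}{d_g(x,x_0)^s}\, dv_g\right)^{\frac{n-2}{n-s}}\leq K(n,s)\int_M\left(|\nabla u|_g^2+\frac{n(n-2)}{4}\,\kappa\, u^2\right)dv_g$$
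for all $x_0\in M$, $s\in[0,2)$ and $u\in H_1^2(M)$, where $K(n,s)$ is the sharp Euclidean constant. The theorems of Hebey-Vaugon and of Jaber, whose second constants come from arguments by contradiction, therefore hold with the constant of the round sphere, and with no lower bound on the curvature. The coefficient $n(n-2)/4$ is optimal for $s=0$ in all dimensions, and for all $s$ when $n=3,4$. The result extends to submanifolds of any codimension.
\end{abstract}
\maketitle

Throughout, $(M,g)$ is a smooth connected Riemannian manifold of dimension $n\geq3$ with no boundary. We write $d_g$ for its distance, $i_g(M)$ for its injectivity radius, $\Delta_g:=-\mathrm{div}_g\nabla$, and $H_1^2(M)$ for the usual Sobolev space. For $s\in[0,2)$ we set $\crit:=\frac{2(n-s)}{n-2}$. The least constant $K(n,s)$ such that
$$\left(\int_{\R^n}|\varphi|^{\crit}|X|^{-s}dX\right)^{\frac2{\crit}}\leq K(n,s)\int_{\R^n}|\nabla\varphi|^2dX\quad\hbox{for all }\varphi\in C_c^\infty(\R^n)$$
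is given by (see Aubin \cite{Aubin} and Lieb \cite{Lieb})
\begin{equation}\label{eq:K}
K(n,s)^{-1}=(n-2)(n-s)\left(\frac{\omega_{n-1}}{2-s}\,\frac{\Gamma\big(\frac{n-s}{2-s}\big)^2}{\Gamma\big(2\frac{n-s}{2-s}\big)}\right)^{\frac{2-s}{n-s}},
\end{equation}
where $\omega_m$ is the volume of the unit sphere $\mathbb S^m$. In particular $K(n,0)^{-1}=\frac{n(n-2)}4\omega_n^{2/n}$.

Assume that $M$ is compact and fix $x_0\in M$. Then there is a constant $B$ such that
\begin{equation}\label{eq:AB}
\left(\int_M \frac{|u|^{\crit}}{d_g(x,x_0)^s}\, dv_g\right)^{\frac{2}{\crit}}\leq K(n,s)\int_M |\nabla u|_g^2\, dv_g + B\int_M u^2\, dv_g
\end{equation}
for all $u\in H_1^2(M)$. For $s=0$ this was conjectured by Aubin \cite{Aubin} and proved by Hebey-Vaugon \cite{HV2}. For $s\in(0,2)$ it is the theorem of Jaber \cite{J2}. The least such $B$ is the second best constant $B_0(M,g,s,x_0)$. Test functions give (see \cite{Hebey} for $s=0$ and \cite{J1,J2} for $s>0$)
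\begin{equation}\label{eq:lower}
B_0(M,g,s,x_0)\geq K(n,s)\,\frac{(n-2)(6-s)}{12(2n-2-s)}\,\mathrm{Scal}_g(x_0)\quad\hbox{if }n\geq4.
\end{equation}
When $n=3$, they show that the Green's function of $\Delta_g+B_0/K(3,s)$ has nonpositive mass at $x_0$.

\medskip\noindent The proofs of \eqref{eq:AB} rule out blowing-up sequences, and they yield no value for $B$. To estimate $B_0$ in terms of the geometry is one of the basic questions of the $AB$ program (Hebey \cite{Hebey}, Druet-Hebey \cite{DH}). We answer it by a comparison with the sphere.

\begin{theorem}\label{th:main}
Let $(M,g)$ be a complete Riemannian manifold of dimension $n\geq3$, and let $\kappa>0$ be such that $\mathrm{Sec}_g\leq\kappa$ and $i_g(M)\geq\pi/\sqrt\kappa$. Then, for all $x_0\in M$, $s\in[0,2)$ and $u\in H_1^2(M)$,
\begin{equation}\label{eq:main}
\left(\int_M \frac{|u|^{\crit}}{d_g(x,x_0)^s}\, dv_g\right)^{\frac{2}{\crit}}\leq K(n,s)\int_M\left(|\nabla u|_g^2+\frac{n(n-2)}4\,\kappa\,u^2\right)dv_g.
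\end{equation}
If $M$ is compact and equality holds for some $u\not\equiv0$, then $s=0$ and $(M,g)$ is the round sphere of curvature $\kappa$.
\end{theorem}

In particular, every compact manifold satisfies
\begin{equation}\label{eq:upper}
B_0(M,g,s,x_0)\leq K(n,s)\,\frac{n(n-2)}4\,\kappa_g,\qquad\kappa_g:=\max\left\{\max\mathrm{Sec}_g,\ \frac{\pi^2}{i_g(M)^2}\right\}.
\end{equation}
For $s=0$ this reads $B_0\leq\omega_n^{-2/n}\kappa_g$. Inequality \eqref{eq:main} is the case $M=N$ of the following statement, in which $H$ is the mean curvature vector, normalized as $1/n$ times the trace of the second fundamental form.

\begin{theorem}\label{th:sub}
Let $(N,\bar g)$ be complete, with $\mathrm{Sec}_{\bar g}\leq\kappa$ and $i_{\bar g}(N)\geq\pi/\sqrt\kappa$ for some $\kappa>0$. Let $M\subset N$ be an embedded submanifold of dimension $n\geq3$, with the induced metric $g$. Then, for all $x_0\in M$, $s\in[0,2)$ and $u\in C_c^\infty(M)$,
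$$\left(\int_M \frac{|u|^{\crit}}{d_{\bar g}(x,x_0)^s}\, dv_g\right)^{\frac{2}{\crit}}\leq K(n,s)\int_M\left(|\nabla u|_g^2+\frac{n(n-2)}4\big(\kappa+|H|^2\big)u^2\right)dv_g.$$
\end{theorem}

When $N$ is a Euclidean space, we can let $\kappa\to0$. Hence minimal submanifolds of any codimension satisfy the Hardy-Sobolev inequalities with the Euclidean constants.

\medskip\noindent To our knowledge, explicit upper bounds for $B_0$ were available only for special manifolds, such as the conformal class of the sphere, some of its quotients, and products $\mathbb S^1\times\mathbb S^{n-1}$; see \cite{Hebey,DH}. On complete manifolds, Hebey-Vaugon \cite{HV1} obtained \eqref{eq:AB} for $s=0$ with an unspecified constant, under bounds on the injectivity radius, the full curvature tensor and its covariant derivative. For related sharp inequalities we refer to Aubin-Li \cite{AL}, Druet \cite{Druet} and, under bounded Ricci curvature, Morpurgo-Nardulli-Qin \cite{MNQ}. Extremal functions were studied by Djadli-Druet \cite{DD} for $s=0$ and by Cheikh Ali \cite{CA} for $s>0$. On submanifolds, see Carron \cite{Carron} for Hardy inequalities, Cabr\'e-Miraglio \cite{CM} for Hardy-Sobolev inequalities, and Brendle \cite{Brendle} for the sharp $L^1$ Sobolev inequality in codimension at most two.

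\medskip\noindent Closest in method are the recent proofs of the Cartan-Hadamard conjecture by OpenAI \cite{OAI} and by Agnoletto-Da Silva-Nardulli-Resende \cite{ADNR}, where a sharp quadratic Sobolev inequality is used in nonpositive ambient curvature (see also Chen-Ghomi-Wang \cite{CGW} for dimension five). Our treatment of $s=0$ carries this circle of ideas over to positive $\kappa$, which is what makes it apply to all compact manifolds. We claim no novelty for the case $s=0$ of Theorem \ref{th:sub} when $N$ is a Cartan-Hadamard manifold, nor for the strategy of playing a critical minimizer against a conformally weighted distance and a barycenter. No result of these papers is used below. The device of turning a sharp Sobolev inequality into a differential inequality along a family of bubbles goes back to Bakry-Ledoux \cite{BL} and Ledoux \cite{Ledoux}.

\medskip\noindent Concerning the sharpness of \eqref{eq:upper}, we have the following.

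\begin{corollary}\label{cor:sharp}
Let $(M,g)$ be compact.
\begin{itemize}
\item[(i)] On a round sphere, \eqref{eq:upper} is an equality if $s=0$ or if $n\in\{3,4\}$. In all other cases, the left-hand side exceeds two thirds of the right-hand side.
\item[(ii)] If $n\geq4$ and $s=0$, then \eqref{eq:upper} is an equality if and only if $\max_M\mathrm{Scal}_g=n(n-1)\kappa_g$.
\item[(iii)] If $n=4$ and $s>0$, then \eqref{eq:upper} is an equality if and only if $\mathrm{Scal}_g(x_0)=12\kappa_g$.
\end{itemize}
\end{corollary}

Thus $n(n-2)/4$ is the best coefficient that does not depend on $s$. We have not determined the best coefficient for a fixed $s>0$ when $n\geq5$.

\medskip\noindent No blow-up analysis is needed. If the inequality fails, then the associated quotient has a minimizer, and Section \ref{sec:min} establishes two sharp estimates for it. In Section \ref{sec:proof} we show that they are incompatible when $s=0$, and that for $s>0$ they force any failure of the inequality to propagate down to $s=0$. Three auxiliary lemmas are proved in the Appendix.

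\section{Estimates for minimizers}\label{sec:min}

We work in the setting of Theorem \ref{th:sub}, and we rescale the metric so that $\kappa=1$. For $x,y\in N$ we define
$$c(x,y)=c_y(x):=2-2\cos\big(\min\{d_{\bar g}(x,y),\pi\}\big),\qquad\delta:=\sqrt{c_{x_0}}.$$
On the unit sphere, $c$ is the square of the chordal distance. Note that $\delta<d_{\bar g}(\cdot,x_0)$ away from $x_0$.

If $M$ is compact we let $\Omega:=M$. Otherwise $\Omega$ is any smooth relatively compact open subset of $M$ containing $x_0$. We let $\HH$ be the closure of $C_c^\infty(\Omega)$ in $H_1^2(\Omega)$, and we set
$$h:=\frac{n(n-2)}4(1+|H|^2),\quad L:=\Delta_g+h,\quad Q(u,v):=\int_\Omega\big((\nabla u,\nabla v)_g+huv\big)dv_g.$$
An inequality $LU\geq F$ with $F\geq0$ is meant in the sense of distributions. By density and Fatou's lemma, it can be tested against any nonnegative element of $\HH$. Given $s\in[0,2)$, we write
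$$\gamma:=\frac{n-2}2,\qquad a:=\frac{n-2}{2-s},\qquad\alpha:=1-\frac s2=\frac\gamma a,\qquad q:=\crit=2+\frac2a,$$
and
\begin{equation}\label{eq:lambda}
\|u\|_{q,s}:=\left(\int_\Omega|u|^q\delta^{-s}dv_g\right)^{\frac1q},\qquad\lambda(s):=\inf_{u\in\HH\setminus\{0\}}\frac{Q(u,u)}{\|u\|_{q,s}^2}>0.
\end{equation}
Our aim is to prove that $\lambda(s)\geq K(n,s)^{-1}$. We first check that the Euclidean extremals, written in the chordal distance, are supersolutions.

\begin{proposition}\label{prop:super}
For $\epsilon>0$ and $y\in N$, the functions $V_{y,\epsilon}:=(\epsilon+c_y)^{-\gamma}$ and $U_\epsilon:=(\epsilon+\delta^{2-s})^{-a}$ belong to $H_1^2(\Omega)$ and satisfy
\begin{align}
LV_{y,\epsilon}&\geq\frac{n(n-2)}4\,\epsilon(\epsilon+4)\,V_{y,\epsilon}^{\frac{n+2}{n-2}},\label{eq:V}\\
LU_\epsilon&\geq(n-2)(n-s)\,\epsilon\,\delta^{-s}U_\epsilon^{q-1}.\label{eq:U}
\end{align}
\end{proposition}

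\begin{proof}
Let $f(c):=(\epsilon+c^\alpha)^{-a}$ and $\tau:=c^\alpha/(\epsilon+c^\alpha)$. Then
\begin{equation}\label{eq:f}
cf'=-\gamma\tau f,\qquad c^2f''=\gamma\tau\left(\frac n2\tau+\frac s2(1-\tau)\right)f.
\end{equation}
Hence $f'<0$ and $(f')^2\leq\frac{n-2}nff''$. Let $\nu$ be the length of the normal component of the ambient gradient of $c=c_y$. By Lemma \ref{lem:comp}, we have on $M$
$$|\nabla c|_g^2=c(4-c)-\nu^2,\qquad-\Delta_gc\geq n(2-c)-n|H|\nu.$$
Moreover,
$$n|f'||H|\nu\leq f''\nu^2+\frac{n^2(f')^2}{4f''}|H|^2\leq f''\nu^2+\frac{n(n-2)}4|H|^2f.$$
The chain rule and \eqref{eq:f} therefore give, in $M\setminus\{y\}$,
\begin{align*}
L(f(c))&\geq\big(-4cf''-2nf'\big)+\Big(c^2f''+ncf'+\frac{n(n-2)}4f\Big)\\
&=(n-2)(n-s)\frac{\tau(1-\tau)}cf+\gamma\Big(\frac n2(1-\tau)^2+\frac s2\tau(1-\tau)\Big)f\\
&\geq\Big((n-2)(n-s)\,\epsilon\,c^{-s/2}+\frac{n(n-2)}4\epsilon^2\Big)f^{q-1}.
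\end{align*}
If $y\in M$, then $|\nabla f(c)|_g=O(d_g(\cdot,y)^{1-s})$ near $y$. So $f(c)\in H_1^2(\Omega)$, and cutting off a ball of radius $r$ around $y$ produces an error $O(r^{n-s})$. The inequality thus holds in all of $M$. We get \eqref{eq:V} by taking $s=0$, and \eqref{eq:U} by taking $y=x_0$.
\end{proof}

In the rest of this section, we assume that $\lambda:=\lambda(s)$ is achieved by some $u\geq0$ with $\|u\|_{q,s}=1$. Then
\begin{equation}\label{eq:EL}
Q(u,\varphi)=\lambda\int_\Omega u^{q-1}\varphi\,\delta^{-s}dv_g\quad\hbox{for all }\varphi\in\HH,
\end{equation}
and $u$ is bounded and continuous in $\Omega$ by Lemma \ref{lem:exist}. We define a probability measure $\mu$, its mean value, and a function $w$ by
$$d\mu:=u^q\delta^{-s}dv_g,\qquad\av{f}:=\int_\Omega f\,d\mu,\qquad w:=u^{1/a}.$$
We say that $U\in H_1^2(\Omega)$ is \emph{admissible} if it lies between two positive constants. The functions $1$, $V_{y,\epsilon}$ and $U_\epsilon$ are admissible.

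\begin{proposition}\label{prop:id}
Let $U$ be admissible, $z:=u/U$ and $\phi:=z^{1/a}$. For all $\Psi\in C^1([0,\infty))$, the functions $u\Psi(\phi)$ and $uz\Psi(\phi)$ belong to $\HH$, and
\begin{equation}\label{eq:id}
\lambda\av{\Psi(\phi)}=Q\big(U,uz\Psi(\phi)\big)+\int_\Omega\Big(\Psi(\phi)+\frac1a\phi\Psi'(\phi)\Big)U^2|\nabla z|_g^2\,dv_g.
\end{equation}
\end{proposition}

\begin{proof}
We have $z\in\HH\cap L^\infty$. The map $z\mapsto z\Psi(z^{1/a})$ is $C^1$ on $[0,\infty)$, vanishes at $0$, and has derivative $\Psi(\phi)+\frac1a\phi\Psi'(\phi)$. Hence $\xi:=z\Psi(\phi)$, $U\xi$ and $u\xi$ belong to $\HH\cap L^\infty$, and
$$Q(u,U\xi)-Q(U,u\xi)=\int_\Omega(U\nabla u-u\nabla U,\nabla\xi)_g\,dv_g=\int_\Omega U^2(\nabla z,\nabla\xi)_g\,dv_g.$$
Since $U\xi=u\Psi(\phi)$, equation \eqref{eq:EL} gives $Q(u,U\xi)=\lambda\av{\Psi(\phi)}$.
\end{proof}

\begin{proposition}\label{prop:low}
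Let $U$ be admissible, with $LU\geq\Lambda\,\delta^{-s}U^{q-1}$ for some $\Lambda>0$. Then $\phi:=(u/U)^{1/a}$ satisfies $\lambda\av\phi^2\geq\Lambda$. If equality holds, then $\phi=\sqrt{\Lambda/\lambda}$ $\mu$-almost everywhere.
\end{proposition}

\begin{proof}
We take $\Psi(\phi)=\phi$ in \eqref{eq:id}. Since $\phi^2=(u/U)^{q-2}$, we get
$$\lambda\av\phi\geq Q(U,uz\phi)\geq\Lambda\int_\Omega U^{q-2}u^2\phi\,\delta^{-s}dv_g=\Lambda\av{\phi^{-1}}\geq\frac\Lambda{\av\phi}.$$
The last inequality is strict unless $\phi$ is constant $\mu$-almost everywhere.
\end{proof}

So far we have only used the equation. The next result uses that $u$ is a global minimizer. We write $\psi:=\Gamma'/\Gamma$.

\begin{theorem}\label{th:conc}
Let $\phi$ be either $w$, or $c_y^\alpha w$ with $y\in\Omega$. Then
\begin{equation}\label{eq:conc}
\av{(1+t\phi)^{-2a-2}}\leq\big(1+2t\av\phi\big)^{-a-1}\quad\hbox{for all }t>0,
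\end{equation}
and
\begin{equation}\label{eq:log}
\av{\ln\phi}\geq\ln\big(2\av\phi\big)+\psi(a+1)-\psi(2a+2).
\end{equation}
\end{theorem}

\subsection*{Proof of Theorem \ref{th:conc}} In the first two steps, $U$ is admissible with $LU\geq0$, and we let $z:=u/U$ and $\phi:=z^{1/a}$. For $x\geq0$ we define
$$P(x):=a\int_0^1r^{a-1}(1+rx)^{-2a-2}dr,$$
so that $P(0)=1$, $P'(0)=-2a$ and $P+\frac1axP'=(1+x)^{-2a-2}$. We set
$$Z(t):=\av{(1+t\phi)^{-2a-2}},\qquad R(t):=\av{P(t\phi)}.$$
As $\phi$ is bounded, these functions are smooth and positive on $[0,\infty)$, and
\begin{equation}\label{eq:R}
R+\frac1atR'=Z,\qquad R(0)=1,\qquad R'(0)=-2a\av\phi.
\end{equation}

\medskip\noindent{\bf Step 1.1:} We claim that $Z^{\frac a{a+1}}\leq R$.

\begin{proof}
We fix $t>0$ and let $f:=(1+t\phi)^{-a}$. On $\{u>0\}$ we have
$$|\nabla(uf)|_g^2=(\nabla u,\nabla(uf^2))_g+u^2|\nabla f|_g^2,\qquad u^2|\nabla f|_g^2=\frac{(t\phi)^2}{(1+t\phi)^{2a+2}}U^2|\nabla z|_g^2.$$
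With \eqref{eq:EL}, this gives
\begin{equation}\label{eq:Quf}
Q(uf,uf)=\lambda\av{f^2}+\int_\Omega\frac{(t\phi)^2}{(1+t\phi)^{2a+2}}U^2|\nabla z|_g^2\,dv_g.
\end{equation}
The function $\Psi(x):=P(x)-(1+x)^{-2a}$ satisfies
$$\Psi+\frac1ax\Psi'=\frac{1-(1-x^2)}{(1+x)^{2a+2}}=\frac{x^2}{(1+x)^{2a+2}}.$$
In particular $x^a\Psi$ is nondecreasing, so that $\Psi\geq0$. We apply \eqref{eq:id} to $\Psi(t\,\cdot)$. Since $LU\geq0$, the integral in \eqref{eq:Quf} is at most $\lambda\av{\Psi(t\phi)}$. Therefore $Q(uf,uf)\leq\lambda R(t)$. On the other hand $aq=2a+2$, and the definition of $\lambda$ gives
$$Q(uf,uf)\geq\lambda\|uf\|_{q,s}^2=\lambda Z(t)^{\frac a{a+1}}.\qedhere$$
\end{proof}

\noindent{\bf Step 1.2:} We claim that \eqref{eq:conc} holds for $\phi=(u/U)^{1/a}$.

\begin{proof}
Let $Y:=R^{-1/a}$. By \eqref{eq:R} and Step 1.1,
$$tY'=R^{-\frac{a+1}a}(R-Z)\geq Y-1.$$
So $(Y-1)/t$ is nondecreasing. Its limit at $0$ is $Y'(0)=2\av\phi$. Hence $Y\geq1+2t\av\phi$, and we conclude because $Z\leq R^{\frac{a+1}a}=Y^{-a-1}$.
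\end{proof}

\noindent{\bf Step 1.3:} We claim that the functions $\phi$ of the theorem satisfy \eqref{eq:conc} and \eqref{eq:log}.

\begin{proof}
Step 1.2 with $U=1$ gives \eqref{eq:conc} for $w$. With $U=V_{y,\epsilon}$, which is allowed by \eqref{eq:V}, it gives \eqref{eq:conc} for $(\epsilon+c_y)^\alpha w$, and we let $\epsilon\to0$.

In both cases $\ln\phi\in L^1(\mu)$, since $u^q|\ln u|$ is bounded and $\delta^{-s}|\ln c_y|$ is integrable. We use Frullani's formula
$$\ln x=\int_0^\infty\big((1+t)^{-2a-2}-(1+tx)^{-2a-2}\big)\frac{dt}t,$$
whose integrand has a constant sign for each $x>0$. We take $x=\phi/\av\phi$. Fubini's theorem and \eqref{eq:conc} yield
$$\av{\ln\phi}-\ln\av\phi\geq\int_0^\infty\big((1+t)^{-2a-2}-(1+2t)^{-a-1}\big)\frac{dt}t=\ln2+\psi(a+1)-\psi(2a+2).$$
The last equality follows from Frullani's formula and from Dirichlet's formula $\psi(p)=\int_0^\infty(e^{-t}-(1+t)^{-p})\,t^{-1}dt$. Theorem \ref{th:conc} is proved.
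\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:sub}}\label{sec:proof}

We keep the notation of Section \ref{sec:min}, and we show that
\begin{equation}\label{eq:goal}
\lambda(s)\geq K(n,s)^{-1}\quad\hbox{for all }s\in[0,2).
\end{equation}
Since $\delta\leq d_{\bar g}(\cdot,x_0)$ and $\Omega$ is arbitrary, this implies Theorem \ref{th:sub}. It also implies \eqref{eq:main}, because $C_c^\infty(M)$ is dense in $H_1^2(M)$ when $M$ is complete.

In Steps 2.1 and 2.2, we take $s=0$ and we assume that $\lambda=\lambda(0)$ is achieved by $u$, as in Section \ref{sec:min}. Then $2a+2=n$, $\alpha=1$ and $d\mu=w^ndv_g$. We estimate from both sides the quantity
$$I:=\int_\Omega\int_\Omega c(x,y)\,w(x)w(y)\,d\mu(x)d\mu(y).$$

\medskip\noindent{\bf Step 2.1:} We claim that $I\leq2\omega_n^{-2/n}$.

\begin{proof}
We fix $y\in\Omega$ with $w(y)>0$. By \eqref{eq:conc},
$$t^{\frac n2}\int_\Omega\frac{w^n\,dv_g}{(1+tc_yw)^n}\leq\big(2\av{c_yw}\big)^{-\frac n2}\quad\hbox{for all }t>0.$$
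Near $y$ we write $x=\exp_y\big(X/\sqrt{tw(y)}\big)$, using the exponential map of $M$. For fixed $X$ we have $tc_y(x)w(x)\to|X|^2$ as $t\to\infty$. By Fatou's lemma, the lower limit of the left-hand side is at least
$$w(y)^{\frac n2}\int_{\R^n}\frac{dX}{(1+|X|^2)^n}=2^{-n}\omega_n\,w(y)^{\frac n2}.$$
Hence $w(y)\av{c_yw}\leq2\omega_n^{-2/n}$. We integrate this with respect to $d\mu(y)$.
\end{proof}

\noindent{\bf Step 2.2:} We claim that $I\geq\frac{n(n-2)}{2\lambda}$.

\begin{proof}
Let $W:=\av w$ and $b:=\max\{0,\sup_{y\in N}\av{(1-c_y/2)w}\}$. Lemma \ref{lem:bary}, applied to the measure $w\,d\mu$, gives $I\geq2(W^2-b^2)$. It is therefore enough to prove that
\begin{equation}\label{eq:Wb}
\lambda(W^2-b^2)\geq\frac{n(n-2)}4.
\end{equation}
If $b=0$, this is Proposition \ref{prop:low} with $U=1$ and $\Lambda=\frac{n(n-2)}4$.

If $b>0$, the supremum is achieved at some $o\in N$, and $\av{c_ow}=2(W-b)>0$. We choose $\epsilon:=2(W-b)/b$, so that
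$$\av{(\epsilon+c_o)w}=\frac2b(W^2-b^2),\qquad\epsilon(\epsilon+4)=\frac4{b^2}(W^2-b^2).$$
By \eqref{eq:V}, Proposition \ref{prop:low} applies to $U=V_{o,\epsilon}$ with $\Lambda=\frac{n(n-2)}4\epsilon(\epsilon+4)$ and $\phi=(\epsilon+c_o)w$. Its conclusion is exactly \eqref{eq:Wb}.
\end{proof}

If we had $\lambda(0)<K(n,0)^{-1}$, Lemma \ref{lem:exist} would provide a minimizer, and Steps 2.1 and 2.2 would give $\lambda(0)\geq\frac{n(n-2)}4\omega_n^{2/n}=K(n,0)^{-1}$. This contradiction proves \eqref{eq:goal} for $s=0$.

\medskip We now let $s$ vary, and we use $a\in[\gamma,\infty)$ as the parameter. Thus $s=s_a:=2-\frac{n-2}a$, and $a=\gamma$ corresponds to $s=0$. We set
$$F(a):=(a+1)\ln\lambda(s_a),\qquad F_0(a):=-(a+1)\ln K(n,s_a).$$
Since $n-s_a=(n-2)(a+1)/a$, formula \eqref{eq:K} reads
$$F_0(a)=(a+1)\ln\frac{(n-2)^2(a+1)}a+\ln\frac{a\,\omega_{n-1}}{n-2}+\ln\frac{\Gamma(a+1)^2}{\Gamma(2a+2)},$$
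and therefore
\begin{equation}\label{eq:F0}
F_0'(a)=\ln\big((n-2)(n-s_a)\big)+2\psi(a+1)-2\psi(2a+2).
\end{equation}
We also note that $\gamma q-n=-s$, so that
\begin{equation}\label{eq:interp}
\|u\|_{q,s}=\|\delta^\gamma u\|_{L^q(\Omega,\,\delta^{-n}dv_g)}.
\end{equation}

\medskip\noindent{\bf Step 2.3:} We claim that if $a>\gamma$ and $F(a)<F_0(a)$, then
\begin{equation}\label{eq:slope}
F(a')\leq F(a)-(a-a')F_0'(a)\quad\hbox{for all }a'\in[\gamma,a].
\end{equation}

\begin{proof}
Let $s=s_a$. By Lemma \ref{lem:exist}, $\lambda=\lambda(s)$ is achieved by some $u$ as in Section \ref{sec:min}. We set $\phi_1:=w$, $\phi_2:=\delta^{2-s}w$ and $v:=\delta^\gamma u$, so that $\phi_1\phi_2=v^{2/a}$. By \eqref{eq:U} and Proposition \ref{prop:low},
$$\lambda\av{\epsilon\phi_1+\phi_2}^2\geq(n-2)(n-s)\,\epsilon\quad\hbox{for all }\epsilon>0.$$
The choice $\epsilon=\av{\phi_2}/\av{\phi_1}$ gives
$$4\lambda\av{\phi_1}\av{\phi_2}\geq(n-2)(n-s).$$
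We add the inequalities \eqref{eq:log} for $\phi_1$ and for $\phi_2$. With \eqref{eq:F0}, we obtain
\begin{equation}\label{eq:ent}
\ln\lambda+\frac2a\av{\ln v}\geq F_0'(a).
\end{equation}
We now use $u$ as a test function for $\lambda(s_{a'})$. By \eqref{eq:interp} and Jensen's inequality,
\begin{align*}
F(a')&\leq(a'+1)\ln\lambda-a'\ln\av{v^{\frac2{a'}-\frac2a}}\\
&\leq(a'+1)\ln\lambda-(a-a')\frac2a\av{\ln v}=F(a)-(a-a')\Big(\ln\lambda+\frac2a\av{\ln v}\Big).
\end{align*}
Together with \eqref{eq:ent}, this gives \eqref{eq:slope}.
\end{proof}

\noindent{\bf Step 2.4:} We claim that $G:=F-F_0$ is nonnegative on $[\gamma,\infty)$, which is \eqref{eq:goal}.

\begin{proof}
By \eqref{eq:interp} and H\"older's inequality, $\ln\|u\|_{q,s}$ is a convex function of $1/q$ for each $u\in\HH\setminus\{0\}$. So $-\ln\lambda(s)$ is a finite convex function of $1/q$. Such a function is continuous in the interior of its interval of definition and upper semicontinuous at an endpoint. Hence $G$ is lower semicontinuous.

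We know that $G(\gamma)\geq0$. Assume that $G(a_1)<0$ for some $a_1>\gamma$, and pick $\eta>0$ such that $G(a_1)+\eta(a_1-\gamma)<0$. Let $a$ be a minimum point of $a\mapsto G(a)+\eta(a-\gamma)$ on $[\gamma,a_1]$. Then $a>\gamma$, $G(a)<0$, and
$$G(a')\geq G(a)+\eta(a-a')\quad\hbox{for all }a'\in[\gamma,a].$$
But \eqref{eq:slope} gives $G(a')\leq G(a)+o(a-a')$ as $a'\uparrow a$. This is a contradiction.
\end{proof}

\noindent{\bf Step 2.5:} We claim that if $M=N$ is compact and $u\not\equiv0$ gives equality in \eqref{eq:main}, then $s=0$ and $M$ is the unit sphere.

\begin{proof}
If $s>0$, then \eqref{eq:goal} and the inequality $\delta<d_g(\cdot,x_0)$ on $M\setminus\{x_0\}$ show that \eqref{eq:main} is strict. So $s=0$. Replacing $u$ by a multiple of $|u|$, we get a minimizer for $\lambda(0)=K(n,0)^{-1}$. It is positive by the maximum principle.

The bounds of Steps 2.1 and 2.2 now coincide. Hence \eqref{eq:Wb} is an equality, and we are in the equality case of Proposition \ref{prop:low}. It follows that $w=\omega_n^{-1/n}J$, where either $J=1$ or $J=\sqrt{\epsilon(\epsilon+4)}/(\epsilon+c_o)$. In the first case we let $o$ be any point. Since $\mu$ is a probability measure,
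$$\int_MJ^n\,dv_g=\omega_n.$$
On $\mathbb S^n$, the same function of the distance to a point is the conformal factor of a M\"obius map, so its $n$-th power also has integral $\omega_n$. By G\"unther's comparison theorem, the volume density of $g$ in polar coordinates at $o$ is at least $\sin^{n-1}r$ for $r<\pi$. As $J>0$, this density equals $\sin^{n-1}r$, and the ball of radius $\pi$ around $o$ has full measure. Thus $\mathrm{Vol}_g(M)=\omega_n$.

By Berger's theorem \cite{Berger}, a compact manifold with $i_g(M)\geq\pi$ has volume at least $\omega_n$, with equality only for the unit sphere. This ends the proof of Theorems \ref{th:main} and \ref{th:sub}.
\end{proof}

\noindent{\bf Proof of Corollary \ref{cor:sharp}.} (i) On the unit sphere, $\kappa_g=1$. For $s=0$, constant functions give equality in \eqref{eq:main}. For $n\geq4$, the quotient of the right-hand side of \eqref{eq:lower} by that of \eqref{eq:upper} is
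$$\frac{(n-1)(6-s)}{3(2n-2-s)}.$$
It equals $1$ if $n=4$, and it is always at least $(6-s)/6>2/3$. For $n=3$ and $\beta\in(1/2,1)$, the Green's function of $\Delta_g+1-\beta^2$ at distance $r$ from the pole is
$$\frac{\sin(\beta(\pi-r))}{4\pi\sin(\beta\pi)\sin r}=\frac1{4\pi r}-\frac{\beta\cot(\beta\pi)}{4\pi}+o(1),$$
so its mass is positive. By the condition recalled after \eqref{eq:lower}, $B_0/K(3,s)$ cannot lie in $(0,3/4)$. It is therefore equal to $3/4$.

(ii) and (iii). The curvature conditions are sufficient by \eqref{eq:lower}. Conversely, assume that \eqref{eq:upper} is an equality. Round spheres satisfy the conditions, so we may exclude them. By Theorem \ref{th:main}, inequality \eqref{eq:AB} with $B=B_0$ then has no extremal function. For $n\geq4$, the theorems of Djadli-Druet \cite{DD} ($s=0$) and Cheikh Ali \cite{CA} ($s>0$) state that in this situation \eqref{eq:lower} is an equality, where for $s=0$ the point $x_0$ is taken to maximize $\mathrm{Scal}_g$. This gives the stated conditions.\qed

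\section{Appendix}

The first two lemmas are standard consequences of the Hessian comparison theorem. In both, $(N,\bar g)$ is complete, $\mathrm{Sec}_{\bar g}\leq1$ and $i_{\bar g}(N)\geq\pi$. We denote by $\bar\nabla$ the gradient on $N$.

\begin{lemma}\label{lem:comp}
For all $y\in N$, the function $c=c_y$ is $C^1$ on $N$, and $|\bar\nabla c|^2=c(4-c)$. On a submanifold $(\Sigma,g)$ of dimension $m\geq1$, with normalized mean curvature vector $H$, we have in the sense of distributions
$$-\Delta_gc\geq m(2-c)-m|H|\,|(\bar\nabla c)^\perp|.$$
\end{lemma}

\begin{proof}
Let $r:=d_{\bar g}(y,\cdot)$. On $\{r<\pi\}=\{c<4\}$, the function $c=2-2\cos r$ is smooth, and $|\bar\nabla c|^2=4\sin^2r=c(4-c)$. At a point $x$ with $r(x)\geq\pi$, we have $0\leq4-c\leq d_{\bar g}(x,\cdot)^2$, so $\bar\nabla c(x)=0$. This proves the first assertion.

On $\{0<r<\pi\}$ we have $\mathrm{Hess}\,r\geq\cot r\,(\bar g-dr\otimes dr)$. Hence $\mathrm{Hess}\,c\geq(2-c)\bar g$ on $\{c<4\}$. Taking the trace along $\Sigma$ gives the desired inequality pointwise on $\Sigma\cap\{c<4\}$. We call $T$ its right-hand side.

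Let $0\leq\varphi\in C_c^\infty(\Sigma)$. For small $\eta>0$, let $\zeta$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,4-2\eta]$ and to $0$ on $[4-\eta,4]$, with $|\zeta'|\leq2/\eta$. Testing against $\zeta(c)\varphi$, we get
$$-\int_\Sigma\zeta(c)(\nabla c,\nabla\varphi)_g\,dv_g-\int_\Sigma\zeta'(c)|\nabla c|_g^2\varphi\,dv_g\geq\int_\Sigma\zeta(c)\,T\varphi\,dv_g.$$
The function $\zeta'(c)|\nabla c|_g^2$ is bounded by $16$ and tends pointwise to $0$ as $\eta\to0$. In the limit,
$$-\int_\Sigma(\nabla c,\nabla\varphi)_g\,dv_g\geq\int_{\{c<4\}}T\varphi\,dv_g\geq\int_\Sigma T\varphi\,dv_g,$$
because $T=-2m<0$ on $\{c=4\}$.
\end{proof}

\begin{lemma}\label{lem:bary}
Let $\sigma$ be a positive measure on $N$ with compact support and finite mass $W$. Let $\Phi(y):=\int(1-c_y/2)\,d\sigma$ and $b:=\max\{0,\sup_N\Phi\}$. If $b>0$, the supremum is achieved. In all cases,
$$\int\!\!\int c(x,y)\,d\sigma(x)d\sigma(y)\geq2(W^2-b^2).$$
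\end{lemma}

\begin{proof}
The inequality amounts to $\int\Phi\,d\sigma\leq b^2$, which is obvious if $b=0$. Assume that $b>0$. Since $\Phi=-W$ outside a compact set, we have $\Phi(o)=b$ for some $o\in N$. It is enough to prove that
\begin{equation}\label{eq:Phi}
\Phi(y)\leq b\,\big(1-c(o,y)/2\big)\quad\hbox{for all }y\in N,
\end{equation}
and to integrate against $\sigma$. We let $\ell:=d_{\bar g}(o,y)$.

If $\ell\geq\pi$, the triangle inequality gives $c_y+c_o\geq4$ on $N$. Hence $\Phi(y)\leq-\Phi(o)=-b$, which is \eqref{eq:Phi}.

If $0<\ell<\pi$, let $f(t)$ be the value of $\Phi$ at time $t$ along the unit speed minimizing geodesic from $o$ to $y$. Then $f\in C^1([0,\ell])$, $f(0)=b$ and $f'(0)=0$. Lemma \ref{lem:comp} with $m=1$ gives $f''+f\leq0$ in the sense of distributions. So the continuous function $f'(t)\sin(\ell-t)+f(t)\cos(\ell-t)$ is nonincreasing on $[0,\ell]$. Comparing its values at the endpoints, we get $f(\ell)\leq b\cos\ell$, which is \eqref{eq:Phi}.
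\end{proof}

The last lemma is the usual existence criterion; see \cite{Hebey} for $s=0$ and \cite{J1} for $s>0$. We recall the argument in the notation of Section \ref{sec:min}.

\begin{lemma}\label{lem:exist}
If $\lambda(s)<K(n,s)^{-1}$, then the infimum in \eqref{eq:lambda} is achieved by a nonnegative function. Whatever the value of $\lambda(s)$, every nonnegative minimizer is bounded and continuous in $\Omega$.
\end{lemma}

\begin{proof}
On a compact manifold, for every $\eta>0$, inequality \eqref{eq:AB} holds with $K(n,s)+\eta$ in place of $K(n,s)$ and with some $B=B_\eta$ (Aubin \cite{Aubin}, Jaber \cite{J1}). A neighborhood of $\overline\Omega$ can be viewed as an open subset of a compact manifold. Moreover $\delta/d_g(\cdot,x_0)\to1$ at $x_0$, the function $\delta$ is positive on $\overline\Omega\setminus\{x_0\}$, and $q<\frac{2n}{n-2}$ if $s>0$. By Rellich's theorem, it follows that
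$$\|v_k\|_{q,s}^2\leq K(n,s)\,Q(v_k,v_k)+o(1)\quad\hbox{whenever }v_k\rightharpoonup0\hbox{ in }\HH.$$

Let $u_k\geq0$ be a minimizing sequence with $\|u_k\|_{q,s}=1$. We may assume that $u_k\to u$ weakly and almost everywhere. Let $\theta:=\|u\|_{q,s}^q\in[0,1]$. By the Brezis-Lieb lemma, $\|u_k-u\|_{q,s}^q\to1-\theta$. Therefore
$$\lambda(s)=Q(u,u)+\lim_{k\to\infty}Q(u_k-u,u_k-u)\geq\lambda(s)\,\theta^{\frac2q}+K(n,s)^{-1}(1-\theta)^{\frac2q}.$$
Since $q>2$ and $\lambda(s)<K(n,s)^{-1}$, this forces $\theta=1$, and $u$ is a minimizer.

A normalized nonnegative minimizer solves \eqref{eq:EL}, where $u^{q-2}$ belongs to $L^{q/(q-2)}(\Omega,\delta^{-s}dv_g)$. The Trudinger and Brezis-Kato iteration, with the test functions $u\min\{u,T\}^{2\beta}$, gives $u\in L^p(\Omega,\delta^{-s}dv_g)$ for all $p<\infty$, as in \cite{J1}. Since $s<2$, we get $\delta^{-s}u^{q-1}\in L^r(\Omega)$ for some $r>n/2$. Boundedness and continuity then follow from Theorems 8.15 and 8.22 in \cite{GT}.
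\end{proof}

\end{document}
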